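\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ralg}{\R_{\mathrm{alg}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\sv}{\mathsf{sv}}
\DeclareMathOperator{\sign}{\mathsf{sign}}
\DeclareMathOperator{\Trop}{Trop}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Faithful Real Tropicalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the signed tropicalization of a semialgebraic set over a nonarchimedean real closed field has the topological type of that set, once finitely many polynomials are added to the coordinates. No smoothness, genericity or boundedness is required, and the homeomorphism is ambient. Over convergent Puiseux series this gives a patchworking theorem for arbitrary semialgebraic sets: in the new coordinates, the degeneration of the real amoebas to their tropical limit is an isotopy. We also show that, over a separable field, the real analytification of a semialgebraic set is homeomorphic to the corresponding semialgebraic set over $\R$. In particular, the real analytification of affine $n$-space is $\R^n$.
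\end{abstract}

\maketitle

\section{Introduction}

Semialgebraic sets over the field of real Puiseux series describe one-parameter degenerations of real semialgebraic sets. Tropicalization replaces each coordinate $a$ of a point by its sign and its order of magnitude, that is, by the real number
\[
\sv(a)=\sign(a)\,e^{\lambda},
\]
where $\lambda$ is the leading exponent of $a$. In their study of tropical spectrahedra, Allamigeon, Gaubert and Skomra~\cite{AGS} showed that the resulting image is polyhedral in logarithmic coordinates, and that it is closed when the original set is closed. In general it has lost the topology of the set. A circle can be sent to a point, and a full-dimensional spectrahedron to a complex that is not pure. Patchworking theorems show that the topology is preserved in nondegenerate situations. We ask whether it can always be preserved by a suitable choice of coordinates.

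\subsection*{Main results}
A semialgebraic set $S$ over a real closed field has a well-defined topological type. It is represented by a real semialgebraic set $\widehat S$, which we call the \emph{real form} of $S$. Given a finite set $F$ of polynomials, let $\Trop_F(S)$ be the signed tropicalization of $S$ in the coordinates $F$.

Our first result (Theorem~\ref{th:faithful}) states that \emph{every finite set of polynomials is contained in a finite set $F$ for which $\Trop_F(S)$ is homeomorphic to $\widehat S$}. More precisely, the tropicalization of the ambient $n$-space is then homeomorphic to $\R^n$, and a single homeomorphism serves for any finite collection of semialgebraic subsets.

The second result (Theorem~\ref{th:isotopy}) concerns sets defined by series that converge for large values of the parameter. For the same $F$, the family formed by the real amoebas and their tropical limit is topologically trivial, the limit fiber included.

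The third result (Theorem~\ref{th:analytic}) describes the real analytification $S^{\an}$, which is the inverse limit of all signed tropicalizations. \emph{If the ground field is separable, then $S^{\an}$ is homeomorphic to $\widehat S$.} Separability is necessary as soon as $S$ is infinite. Over any field, $S^{\an}$ maps properly onto $\widehat S$ with acyclic fibers.

\subsection*{Related work}
Viro's patchworking method~\cite{Viro} determines the topology of real hypersurfaces close to a nondegenerate tropical limit. It was extended to complete intersections by Sturmfels~\cite{Stu}, and to varieties with smooth tropical limit by Rau, Renaudineau and Shaw~\cite{RRS}. These theorems work in given coordinates and impose a nondegeneracy condition. For general semialgebraic sets, Alessandrini~\cite{Ale} identified the limit of the amoebas with the image by the valuation.

The closest work is that of Jell, Scheiderer and Yu~\cite{JSY}. They introduced the real analytification, proved the real analogue of Payne's inverse limit theorem~\cite{Pay}, and showed that analytification preserves connectedness. We determine the homeomorphism type of the limit over separable fields, and show that this type is attained at a cofinal set of finite stages.

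Over algebraically closed fields, Hrushovski and Loeser~\cite{HL} proved that Berkovich spaces retract onto finite polyhedra, and skeleta can be embedded in suitable tropicalizations~\cite{BPR,GRW}. There, a tropicalization represents only a small part of the analytification. Even over a separable field, the Berkovich projective line is an infinitely branched dendrite~\cite{HLP}.

Our induction on the dimension follows the classical proof that semialgebraic sets can be triangulated~\cite[Chapter~9]{BCR}. The Gauss extensions and ultraproducts of Section~\ref{sec:prelim} are also standard tools. The new point is that the monotonicity in Thom's lemma survives tropicalization, so that every vertical line is sent onto a topological line.

\subsection*{Applications and consequences of the main results}
Every nonempty bounded spectrahedron has a signed tropicalization that is a ball and displays its stratification by rank (Corollary~\ref{cor:spectrahedra}). Over a separable field, the real analytification of a smooth affine variety is a topological manifold, and that of a closed bounded semialgebraic set is a finite polyhedron. By Hardt's theorem, only finitely many homeomorphism types of analytifications occur in a semialgebraic family over such a field.

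\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects the definitions and basic tools. Section~\ref{sec:lines} describes the tropicalization of a line, uniformly in parameters. Section~\ref{sec:faithful} proves a comparison lemma for families of lines and deduces the first result. The same lemma is applied to amoebas in Section~\ref{sec:isotopy} and to the analytification in Section~\ref{sec:analytic}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Valued fields}
By a \emph{valued field} we always mean a real closed field with an ultrametric absolute value $\norm{\cdot}$, taking values in $\R_{\ge0}$, such that $0\le a\le b$ implies $\norm a\le\norm b$. The trivial absolute value is allowed. An \emph{extension} is an inclusion of valued fields that preserves the absolute value. We put
\[
\sv(a)\coloneqq\sign(a)\norm a\in\R
\]
and apply $\sv$ to vectors coordinatewise. This is the signed valuation of~\cite{AGS}, written multiplicatively as in~\cite{JSY}. The map $\sv$ is multiplicative and nondecreasing. We have $\sv(a+b)=\sv(a)$ if $\norm b<\norm a$, and $\norm{a+b}=\max(\norm a,\norm b)$ if $a,b\ge0$.

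\begin{lemma}\label{le:gauss}
Let $L$ be a valued field and let $r>0$. There is an element $Z$ of an extension of $L$ such that, for all $c_0,\dots,c_d\in L$,
\begin{equation}\label{eq:gauss}
\sv\Bigl(\sum_i c_iZ^i\Bigr)=\sv(c_k)\,r^k,
\end{equation}
where $k$ is the largest index maximizing $\norm{c_i}r^i$. In particular, $\sv(Z)=r$, and $Z>c$ for every $c\in L$ with $\norm c\le r$.
\end{lemma}

\begin{proof}
Define $\sv$ on $L[Z]$ by~\eqref{eq:gauss}. Its modulus is the Gauss norm. Let $P=\sum c_iZ^i$ and $Q=\sum d_iZ^i$ be nonzero, with largest maximizing indices $k$ and $l$. The corresponding index of $PQ$ is $k+l$, and the coefficient there is $c_kd_l$ plus terms of smaller absolute value. Hence $\sv$ is multiplicative.

Suppose that $\sv(P)\ge\sv(Q)>0$, with $k\ge l$ in case of equality. Then either $\norm{d_k}<\norm{c_k}$ or $\sv(d_k)=\sv(c_k)>0$, and in both cases $\sv(P+Q)=\sv(P)$. So the sign of $\sv$ defines an order on $L(Z)$ compatible with the Gauss norm. In the real closure, the convex hull of the valuation ring defines a valuation whose value group is the divisible hull of the former one. This extends the absolute value.
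\end{proof}

Iterating the lemma transfinitely, we see that every valued field has an extension on which $\sv$ is onto $\R$. We call such a field \emph{full}. The field of generalized Puiseux series used in~\cite{AGS} is full.

\subsection{Analytification and tropicalization}
We fix a valued field $K$. The letter $L$ denotes an extension of $K$. A point $a\in L^n$ defines a function
\[
\xi_a\colon K[x_1,\dots,x_n]\to\R,\qquad \xi_a(f)=\sv(f(a)).
\]
Let $\A^n$ be the set of all these functions, for all $L$, with the topology of pointwise convergence. If $S\subset K^n$ is semialgebraic and $S(L)$ is its extension to $L$, then the \emph{real analytification} of $S$ is the set $S^{\an}\subset\A^n$ of all $\xi_a$ with $a\in S(L)$. Given a finite set $F$ of polynomials, we put
\[
\pi_F(\xi)\coloneqq(\xi(f))_{f\in F}\in\R^F,\qquad \Trop_F(S)\coloneqq\pi_F(S^{\an}).
\]
If $K$ is full, then $\Trop_F(S)$ is simply $\sv(F(S))$, see Lemma~\ref{le:full}.

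\begin{example}
The circle $(x_1-2)^2+(x_2-2)^2=1$ tropicalizes to the point $(1,1)$ in the coordinates $x_1,x_2$. In the coordinates $x_1-2$, $x_2-2$, it tropicalizes to the boundary of the square $[-1,1]^2$.

Affine coordinates do not always suffice. Let $K$ be full. For any affine form $\ell$ we have $\sv\ell(a,a^2)=\sv\ell(a,2a^2)$ whenever $\norm a$ is small enough. So the disjoint arcs $x_2=x_1^2$ and $x_2=2x_1^2$, $x_1>0$, meet in every tropicalization given by affine forms.
\end{example}

The next property is known~\cite{JSY}. We include the argument because it is used again in Section~\ref{sec:isotopy}.

\begin{lemma}\label{le:compact}
For every $R>0$, the set $B_R=\{\xi\in\A^n: |\xi(x_i)|\le R\text{ for all }i\}$ is compact.
\end{lemma}

\begin{proof}
Consider points $a_k\in L_k^n$ with $\xi_{a_k}\in B_R$, and an ultrafilter on the set of indices $k$. On the ultraproduct of the fields $L_k$, put $\nu(c)=\lim\norm{c_k}\in[0,\infty]$. The set $\{\nu<\infty\}$ is a convex valuation ring with maximal ideal $\{\nu=0\}$. Its residue field $L$ is real closed~\cite[Theorem~4.3.7]{EP}, and $\nu$ makes it an extension of $K$. The family $(a_k)$ defines a point $a\in L^n$, and $\xi_a(f)=\lim\xi_{a_k}(f)$ for every $f$. Thus every ultrafilter on $B_R$ converges.
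\end{proof}

In particular, $\A^n$ is a locally compact Hausdorff space, and $\pi_F$ is proper whenever $F$ contains a system of linear coordinates.

\subsection{Real forms}\label{sec:forms}
Let $\Ralg$ be the field of real algebraic numbers. It is contained in both $K$ and $\R$. A \emph{real form} of a collection $S_1,\dots,S_q$ of semialgebraic subsets of $K^n$ is a collection $\widehat S_1,\dots,\widehat S_q$ of semialgebraic subsets of $\R^n$, defined over $\Ralg$, such that some semialgebraic homeomorphism of $K^n$ sends each $S_i$ onto $\widehat S_i(K)$. By Tarski's transfer principle, it is unique up to a semialgebraic homeomorphism of $\R^n$.

Real forms are obtained by specializing coefficients. Suppose that the $S_i$ are defined by sign conditions on a finite set $F$ of polynomials, and let $c\in K^m$ be the vector of their nonzero coefficients. By Hardt's theorem~\cite[Theorem~9.3.2]{BCR}, the coefficient space $\Ralg^m$ has a finite semialgebraic partition such that the decomposition of $n$-space by sign conditions is semialgebraically trivial over each piece. These trivializations extend to $K$. Hence any $\hat c\in\Ralg^m$ lying in the same piece as $c$ gives real polynomials $\widehat F$ whose sign conditions define a real form. By transfer, we can require in addition that $\hat c$ satisfy any finite list of first-order conditions over $\Ralg$ that hold for $c$.

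\subsection{Sign tables}
Write $x=(x_1,\dots,x_n)$, and let $f'$ denote the derivative of $f\in K[x,y]$ with respect to $y$. A \emph{Thom family} is a finite set $F\subset K[x,y]$ that contains $y$ and is closed under $f\mapsto f'$. Constants, including zero, are kept as members.

Given $a\in L^n$, the roots of the nonconstant polynomials $f(a,\cdot)$, $f\in F$, cut the line $L$ into \emph{point cells} and open \emph{interval cells}. The \emph{table} of $F$ at $a$ is the ordered list of the sign vectors of $F$ on these cells. By quantifier elimination, there is a finite set $H(F)\subset K[x]$ whose signs at $a$ determine the table, whatever $L$ is.

We say that a vector $w$ is \emph{compatible} with $\eps\in\{-1,0,1\}^F$ if $\sign(w_f)\in\{0,\eps_f\}$ for all $f\in F$. This is a closed condition on $w$. We use Thom's lemma in the following form.

\begin{lemma}\label{le:thom}
Let $F$ be a Thom family and let $J$ be the set of $b\in L$ such that $F(a,b)$ is compatible with $\eps$. Then $J$ is empty, a point cell, or the closure of an interval cell. In the last case, $\eps_{f'}f(a,\cdot)$ is strictly increasing on $J$ whenever $f(a,\cdot)$ is nonconstant. Distinct cells have distinct sign vectors.
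\end{lemma}

\begin{proof}
The set $J$ is a closed union of cells. It is convex by induction on the degrees, because each polynomial is monotone on the convex set defined by the conditions on its derivatives. Suppose that $J$ has more than one point. If $f(a,\cdot)$ is nonconstant, then $\eps_{f'}f(a,\cdot)$ is strictly increasing on $J$. Since $f(a,\cdot)$ does not take both signs on $J$, it can vanish only at an endpoint, and at most at one. Hence the interior of $J$ is a single cell, and the cells contained in $J$ have distinct sign vectors. Taking for $\eps$ the sign vector of a cell gives the last claim.
\end{proof}

\section{Tropicalization of vertical lines}\label{sec:lines}

Let $F\subset K[x,y]$ be a Thom family. For $a\in L^n$, we consider
\[
\Phi_F(a)\coloneqq\{\sv F(a,b): b\text{ belongs to an extension of }L\}\subset\R^F.
\]
To a sign vector $\eps$ we attach the linear form
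\begin{equation}\label{eq:height}
h_\eps(w)\coloneqq\sum_{f\in F}\eps_{f'}\,w_f .
\end{equation}
This section establishes the following description.

\begin{proposition}\label{pr:line}
\begin{enumerate}
\item There is a finite set $G(F)\subset K[x]$ such that $\Phi_F(a)$ depends only on the numbers $\sv(g(a))$, $g\in G(F)$.
\item The set $\Phi_F(a)$ is closed and homeomorphic to $\R$. It can be oriented so that $b\mapsto\sv F(a,b)$ is nondecreasing on every extension of $L$. Along it, the sign vector runs through the table at $a$, with point cells giving points and interval cells giving open intervals.
\item Let $\eps$ be the sign vector of an interval cell at $a$. If $v\le w$ are points of $\Phi_F(a)$ compatible with $\eps$, then $h_\eps(w)-h_\eps(v)=\sum_{f}|w_f-v_f|$.
\item If $L$ is full, then $\Phi_F(a)=\{\sv F(a,b):b\in L\}$.
\end{enumerate}
\end{proposition}

The first item is a consequence of the next lemma, which needs quantifier elimination only for real closed fields.

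\begin{lemma}\label{le:transport}
There is a finite set $G=G(F)\subset K[x]$ with the following property. Let $a_1\in L_1^n$ and $a_2\in L_2^n$ satisfy $\sv G(a_1)=\sv G(a_2)$. Then for every $b_1\in L_1$ there is $b_2$ in an extension of $L_2$ such that $\sv F(a_2,b_2)=\sv F(a_1,b_1)$.
\end{lemma}

\begin{proof}
For $\sigma\in\{-1,0,1\}^F$, let $\Psi_\sigma(x,z,u)$ be the formula
\[
\exists y\ \Bigl(\bigwedge_{\sigma_f=0}f(x,y)=0\ \wedge\bigwedge_{\sigma_f\ne0}\sigma_ff(x,y)\le z_f\le u\,\sigma_ff(x,y)\Bigr).
\]
Eliminate the quantifier in each $\Psi_\sigma$. Regard the polynomials that occur as polynomials in $(z,u)$, and let $G\subset K[x]$ be the set of all their coefficients.

Put $w=\sv F(a_1,b_1)$ and $\sigma=\sign(w)$. Using Lemma~\ref{le:gauss}, adjoin to $L_1$ elements $Z_f$ with $\sv(Z_f)=|w_f|$, one for each $f$ with $w_f\neq0$, and then an element $U$ with $\sv(U)=1$. Do the same for $L_2$, in the same order. By repeated use of~\eqref{eq:gauss}, the sign of a polynomial in $(Z,U)$ is determined by the values of $\sv$ on its coefficients. Hence $\Psi_\sigma(a_1,Z,U)$ and $\Psi_\sigma(a_2,Z,U)$ have the same truth value.

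The first formula holds with $y=b_1$, by the last assertion of Lemma~\ref{le:gauss}. Let $b_2$ be a witness for the second. If $w_f=0$, then $f(a_2,b_2)=0$. Otherwise $Z_f/U\le\sigma_ff(a_2,b_2)\le Z_f$, so $\sv f(a_2,b_2)=w_f$.
\end{proof}

We record two consequences. First, \emph{any two points of $\Phi_F(a)$ are realized in a common extension of $L$}: realize one of them in $L_2$, and apply the lemma to the other with $a_1=a_2=a$. Second, if $p\colon\A^{n+1}\to\A^n$ is the restriction map, then
\begin{equation}\label{eq:fiber}
\Phi_F(a)=\pi_F\bigl(p^{-1}(\xi_a)\bigr).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pr:line}]
Item~(1) follows from Lemma~\ref{le:transport}. Since $y\in F$, the map $\pi_F$ is proper on $p^{-1}(\xi_a)$. So $\Phi_F(a)$ is closed by~\eqref{eq:fiber}.

Let $I$ be an interval cell with sign vector $\eps$, and let $\Phi^\eps$ be the closed set of points of $\Phi_F(a)$ compatible with $\eps$. By Lemma~\ref{le:thom}, it consists of the vectors $\sv F(a,b)$ with $b$ in the closure of $I$, taken in extensions of $L$. On this closure each $f(a,\cdot)$ is either constant, or strictly monotone in the direction $\eps_{f'}$. As $\sv$ is odd and nondecreasing, two points $v,w\in\Phi^\eps$ realized by elements $b\le c$ of a common extension satisfy
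\[
h_\eps(w)-h_\eps(v)=\sum_f|w_f-v_f| .
\]
Therefore $h_\eps$ maps $\Phi^\eps$ isometrically onto a closed subset of $\R$.

This subset has no gap. Indeed, suppose that $v\ne w$, and choose $f$ and $r$ with $r$ strictly between $v_f$ and $w_f$. After an extension there is an element $d$ with $\sv(d)=r$. It lies between $f(a,b)$ and $f(a,c)$, so $d=f(a,b^*)$ for some $b<b^*<c$. The point $\sv F(a,b^*)$ lies strictly between $v$ and $w$.

Hence $h_\eps(\Phi^\eps)$ is a closed interval. A finite endpoint of $I$ gives the corresponding endpoint of this interval. If $I$ is unbounded on one side, then so is the interval, because $y\in F$ and $\sv(b)$ is unbounded as $b$ ranges over extensions. The images of distinct cells are disjoint, since their sign vectors differ. So the finitely many arcs $\Phi^\eps$ are nondegenerate and are attached end to end in the order of the table. This proves (2) and~(3).

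Suppose that $L$ is full. The set $F(a,L)$ is the graph of a polynomial map, so it is closed and semialgebraic. By~\cite[Theorem~4.1]{AGS}, applied in each closed orthant, its image under $\sv$ is closed. The arguments showing unboundedness and the absence of gaps now need no extension. So this image meets each $\Phi^\eps$ in an interval with the same ends, which proves~(4).
\end{proof}

\section{Faithfulness of signed tropicalizations}\label{sec:faithful}

We can now state the first main result.

\begin{theorem}\label{th:faithful}
Let $S_1,\dots,S_q\subset K^n$ be semialgebraic sets with real form $\widehat S_1,\dots,\widehat S_q$. Every finite subset of $K[x_1,\dots,x_n]$ is contained in a finite subset $F$ for which there is a semialgebraic homeomorphism
\[
\R^n\longrightarrow\Trop_F(K^n)
\]
that sends each $\widehat S_i$ onto $\Trop_F(S_i)$.
\end{theorem}

The set $F$ is constructed in Section~\ref{sec:adapted}. The homeomorphism is built one coordinate at a time, with the lemma of Section~\ref{sec:cylinders}.

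\subsection{Adapted families}\label{sec:adapted}

\begin{definition}
A finite set $F$ of polynomials is \emph{adapted} if, in some linear coordinates $x_1,\dots,x_n$, it is a union of sets $F_j\subset K[x_1,\dots,x_j]$, $1\le j\le n$, such that:
\begin{itemize}
\item $F_j$ is a Thom family with respect to $x_j$;
\item each nonconstant member of $F_j$ has positive degree and constant leading coefficient in $x_j$;
\item $F_{j-1}$ contains $G(F_j)$ and $H(F_j)$ for $j\ge2$.
\end{itemize}
It is adapted \emph{to} $S_1,\dots,S_q$ if, moreover, each $S_i$ is defined by sign conditions on $F$.
\end{definition}

\begin{lemma}\label{le:adapted}
Every finite set of polynomials is contained in a set adapted to $S_1,\dots,S_q$.
\end{lemma}

\begin{proof}
First add polynomials defining the $S_i$. After a substitution $x_i\mapsto x_i+c_ix_n$ for $i<n$, with generic rational $c_i$, every nonconstant polynomial in the set has positive degree and constant leading coefficient in $x_n$. Adding $x_n$ and all derivatives with respect to $x_n$ gives $F_n$. Continue with $G(F_n)\cup H(F_n)$ in $n-1$ variables. The later changes of coordinates involve only $x_1,\dots,x_{n-1}$, so they preserve the properties of $F_n$.
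\end{proof}

Let $F$ be adapted. Put $F_{\le j}=F_1\cup\dots\cup F_j$ and $T_j=\Trop_{F_{\le j}}(K^j)$, with $T_0$ a point. By Lemma~\ref{le:transport},
\begin{equation}\label{eq:tower}
\text{the fiber of $T_j\to T_{j-1}$ over $\sv F_{\le j-1}(a)$ is $\Phi_{F_j}(a)$.}
\end{equation}
This gives a short proof of the following known fact (compare~\cite{JSY}).

\begin{lemma}\label{le:full}
If $L$ is full, then $\Trop_F(S)=\sv F(S(L))$ for every finite $F$ and every semialgebraic $S$. In particular, $\Trop_F(S)$ is a semialgebraic subset of $\R^F$.
\end{lemma}

\begin{proof}
By enlarging $F$ and projecting, we may suppose that $F$ is adapted to $S$. By~\eqref{eq:tower}, Proposition~\ref{pr:line}(4) and induction, every point of $T_n$ is realized in $L^n$. Membership in $S$ is determined by signs, so the equality follows. By~\cite[Theorem~3.1]{AGS}, the part of $\sv F(S(L))$ with a given sign vector is defined by finitely many affine conditions with integer slopes on the numbers $\log|w_f|$. Hence it is semialgebraic.
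\end{proof}

\subsection{Comparison of cylinders}\label{sec:cylinders}

Fix an adapted set $F$ and an index $j$, and write $y=x_j$. Each sign vector of $F_{\le j-1}$ realized in $K^{j-1}$ determines a table of $F_j$. Let $\mathcal E$ be the set of sign vectors of the interval cells in all these tables.

Let $\eps\in\mathcal E$. Call a nonconstant $f\in F_j$ \emph{rising} if $\eps_f\eps_{f'}=1$ and \emph{falling} if $\eps_f\eps_{f'}=-1$. The nonconstant members of $F_j$ remain nonconstant on every vertical line. So Lemma~\ref{le:thom} gives the following facts, in every table.
\begin{itemize}
\item[(T1)] The union of the cells compatible with $\eps$ is empty, a point cell, or the closure of an interval cell with sign vector $\eps$.
\item[(T2)] In the last case, a rising polynomial can vanish on this closure only at the left endpoint. A left endpoint exists if and only if there is a rising polynomial. The same holds for falling polynomials and the right endpoint.
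\end{itemize}
For (T2), note that the modulus of a rising polynomial is strictly increasing on the interval, which is impossible on an interval unbounded to the left.

A \emph{base} is a metrizable space $B$ in which each point is labelled by a realizable sign vector of $F_{\le j-1}$, and hence by a table.

\begin{definition}
A \emph{cylinder} over a base $B$ is a metrizable space $Y$ with continuous maps $p\colon Y\to B$ and $w\colon Y\to\R^{F_j}$ such that:
\begin{itemize}
\item[(C1)] each fiber $p^{-1}(\tau)$ is an oriented topological line along which $\sign(w)$ runs through the table of $\tau$, with point cells giving points and interval cells giving open intervals;
\item[(C2)] the map $(p,w_y)\colon Y\to B\times\R$ is proper, and $p$ is proper on $\{w_f=0\}$ for each nonconstant $f\in F_j$;
\item[(C3)] for each $\eps\in\mathcal E$, the closed set $Y^\eps$ where $w$ is compatible with $\eps$ carries a continuous real function $h_\eps$, strictly increasing on fibers, such that $|h_\eps(\xi)-h_\eps(\eta)|\ge|w_y(\xi)-w_y(\eta)|$ whenever $p(\xi)=p(\eta)$.
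\end{itemize}
\end{definition}

A cylinder is itself a base for the next index. We label $\xi$ by the label of $p(\xi)$ together with $\sign(w(\xi))$.

\begin{lemma}\label{le:compare}
Let $Y$ and $\widetilde Y$ be cylinders over $B$ and $\widetilde B$. Every label-preserving homeomorphism $\psi\colon B\to\widetilde B$ lifts to a label-preserving homeomorphism $\varphi\colon Y\to\widetilde Y$.
\end{lemma}

\begin{proof}
The fibers over $\tau$ and $\psi(\tau)$ have the same table. By (C2) and (C3), the function $h_\eps$ maps the closure of an interval cell with sign vector $\eps$ homeomorphically onto a closed real interval, unbounded on the same side as the cell. No cell is unbounded on both sides, because $y\in F_j$.

On each closed cell, let $\varphi$ be the increasing bijection onto the corresponding closed cell that is affine in the coordinates $h_\eps$ and $\tilde h_\eps$, with slope one if the cell is unbounded. For a bounded cell with endpoints $l,r$, this means
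\begin{equation}\label{eq:affine}
\frac{\tilde h_\eps(\varphi(\xi))-\tilde h_\eps(\tilde l)}{\tilde h_\eps(\tilde r)-\tilde h_\eps(\tilde l)}
=\frac{h_\eps(\xi)-h_\eps(l)}{h_\eps(r)-h_\eps(l)}.
\end{equation}
For an unbounded cell with endpoint $e$, it means
\begin{equation}\label{eq:shift}
\tilde h_\eps(\varphi(\xi))-\tilde h_\eps(\tilde e)=h_\eps(\xi)-h_\eps(e).
\end{equation}
The definitions agree on point cells, and give a label-preserving bijection. By symmetry, it remains to prove that $\varphi$ is continuous.

Let $\xi_k\to\xi$, and put $\tau=p(\xi)$. It suffices to find a subsequence along which $\varphi(\xi_k)\to\varphi(\xi)$. We may suppose that each $\xi_k$ lies in the closure of an interval cell with one and the same sign vector $\eps$. Let $J$ and $\widetilde J$ be the fibers of $Y^\eps$ and $\widetilde Y^\eps$ over $\tau$ and $\psi(\tau)$. Then $\xi\in J$. By (T1), these two sets are either corresponding point cells, or closures of corresponding interval cells.

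Suppose that the cells of the $\xi_k$ have left endpoints $l_k$. Along a subsequence, a fixed rising polynomial vanishes at all of them. By (C2), a further subsequence converges to a point of $J$ at which this polynomial vanishes. By (T2), that point is the least element of $J$. The same argument applies to right endpoints, and in $\widetilde Y$. So we may suppose that all endpoints converge to the corresponding ends of $J$ and $\widetilde J$.

By~\eqref{eq:affine} or~\eqref{eq:shift}, the numbers $\tilde h_\eps(\varphi(\xi_k))$ are now bounded. By (C3), so are the numbers $\tilde w_y(\varphi(\xi_k))$. By (C2), a subsequence of $\varphi(\xi_k)$ converges to some $\eta\in\widetilde J$. If $\widetilde J$ is a point, then $\eta=\varphi(\xi)$. Otherwise, (T2) shows that $J$ and $\widetilde J$ are bounded on the same sides as the cells of the $\xi_k$. The relation~\eqref{eq:affine} or~\eqref{eq:shift} then passes to the limit, and again $\eta=\varphi(\xi)$.
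\end{proof}

\begin{lemma}\label{le:proper}
Condition \textup{(C2)} holds for $\A^j\to\A^{j-1}$ with $w=\pi_{F_j}$. Moreover, $T_j$ is a cylinder over $T_{j-1}$, with the functions $h_\eps$ of~\eqref{eq:height}.
\end{lemma}

\begin{proof}
The first half of (C2) follows from Lemma~\ref{le:compact}. If $b$ is a root of $y^d+\sum_{i<d}c_i(a)y^i$, then $\norm b\le\max(1,\max_i\norm{c_i(a)})$. This bound is uniform on compact subsets of $\A^{j-1}$, which gives the second half.

A compact subset of $T_{j-1}$ has compact preimage in $\A^{j-1}$, and $\A^j$ maps onto $T_j$. So (C2) passes to $T_j\to T_{j-1}$. Conditions (C1) and (C3) follow from~\eqref{eq:tower}, (T1) and Proposition~\ref{pr:line}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:faithful}]
Take $F$ as in Lemma~\ref{le:adapted}. As explained in Section~\ref{sec:forms}, we can specialize it to real polynomials $\widehat F$ that define a real form. We also require that the members $x_j$ stay unchanged, that nonzero coefficients stay nonzero, that each $\widehat F_{\le j-1}$ realize the same sign vectors as $F_{\le j-1}$, and that these vectors determine the same tables. These are finitely many first-order conditions.

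Then $\R^j$ is a cylinder over $\R^{j-1}$, with $w=\widehat F_j$ and $h_\eps=x_j$. Condition (C2) holds because the leading coefficients are nonzero constants. Starting from a point and applying Lemma~\ref{le:compare} $n$ times, we obtain a homeomorphism $\R^n\to T_n$ that preserves all signs. It therefore sends $\widehat S_i$ onto $\Trop_F(S_i)$. The sets $T_j$ are semialgebraic by Lemma~\ref{le:full}, so the maps defined by~\eqref{eq:affine} and~\eqref{eq:shift} are semialgebraic.
\end{proof}

\begin{corollary}\label{cor:spectrahedra}
Let $S=\{x\in K^n:Q(x)\succeq0\}$ be a nonempty bounded spectrahedron of dimension $d$. There is a finite set $F$ of polynomials, containing the coordinates, such that $\Trop_F(S)$ is a closed $d$-ball. The tropicalizations of the loci of constant rank partition this ball, and the partition is homeomorphic to the real form of the rank stratification.
\end{corollary}

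\begin{proof}
Apply Theorem~\ref{th:faithful} to $S$ and its rank loci. Radial scaling is a semialgebraic homeomorphism from $S$ to the unit ball of $K^d$, so $\widehat S$ is a ball.
\end{proof}

\section{Patchworking of semialgebraic sets}\label{sec:isotopy}

In this section, $K$ is the field of real Puiseux series in $t^{-1}$ that converge for large $t$, with $\norm a=e^\lambda$ when $a$ has leading exponent $\lambda$. For large real $t$, we write $F_t$ and $S_{i,t}$ for the real polynomials and sets obtained by evaluating the coefficients. For $s>0$, put
\[
t=e^{1/s},\qquad \Lambda_s(u)\coloneqq\sign(u)|u|^s .
\]
Then $\Lambda_s(a(t))\to\sv(a)$ as $s\to0$. The set $\Lambda_s(F_t(S_{i,t}))$ is the real amoeba of $S_{i,t}$ in base $t$, in the coordinates $F$ and in multiplicative notation.

\begin{theorem}\label{th:isotopy}
Let $F$ be adapted to $S_1,\dots,S_q$. There are $s_0>0$ and a continuous family of closed embeddings
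\[
\iota_s\colon\Trop_F(K^n)\to\R^F,\qquad 0\le s\le s_0,
\]
with the following properties. The map $\iota_0$ is the inclusion. For $s>0$, the image of $\iota_s$ is $\Lambda_s(F_t(\R^n))$, and $\iota_s$ sends each $\Trop_F(S_i)$ onto $\Lambda_s(F_t(S_{i,t}))$.
\end{theorem}

\begin{proof}
By quantifier elimination, a first-order property of finitely many elements of $K$ holds for their values at all large $t$. Choose $s_0$ so that, for $t\ge e^{1/s_0}$, the nonzero coefficients of $F$ converge and do not vanish, and $F_t$ has the same realizable sign vectors and tables as $F$. Put
\[
Y_j\coloneqq(\{0\}\times T_j)\ \cup\ \bigl\{\bigl(s,\Lambda_s(F_{\le j,t}(x))\bigr):0<s\le s_0,\ x\in\R^j\bigr\},
\]
so that $Y_0=[0,s_0]$. We claim that $Y_j$ is a cylinder over $Y_{j-1}$, with the functions $h_\eps$ of~\eqref{eq:height}. Conditions (C1) and (C3) hold for $s=0$ by Lemma~\ref{le:proper}. They hold for $s>0$ by Lemma~\ref{le:thom}, since $\Lambda_s$ is an odd increasing homeomorphism of $\R$.

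To verify (C2), consider a sequence in $Y_j$ whose entries indexed by $x_1,\dots,x_j$ are bounded. We show that it has a cluster point in $Y_j$. This is clear if a subsequence has $s$ bounded away from zero, and it follows from Lemma~\ref{le:compact} if a subsequence has $s=0$. In the remaining case, the sequence comes from points $x^{(k)}\in\R^j$ and positive numbers $s_k\to0$. Fix a nonprincipal ultrafilter, and put $\nu(c)=\lim|c_k|^{s_k}$ on the ultrapower of $\R$. This function is ultrametric, because $2^{s_k}\to1$. As in the proof of Lemma~\ref{le:compact}, the quotient $L=\{\nu<\infty\}/\{\nu=0\}$ is a valued field. Evaluation at the points $t_k=e^{1/s_k}$ makes it an extension of $K$. The sequence $(x^{(k)})$ defines a point $a\in L^j$, and $(0,\sv F_{\le j}(a))$ is a cluster point.

This proves the first half of (C2). For the second, a real root $b$ of $y^d+\sum_{i<d} c_iy^i$ satisfies $|b|^s\le2^s\max(1,\max_i|c_i|^s)$. Here the $c_i$ are polynomials in $x_1,\dots,x_{j-1}$ whose coefficients are bounded by a power of $t$. So the right-hand side is bounded over compact subsets of $Y_{j-1}$, and the claim follows.

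The product $[0,s_0]\times T_j$ is a cylinder over $[0,s_0]\times T_{j-1}$. Starting from the identity of $[0,s_0]$, Lemma~\ref{le:compare} gives a sign-preserving homeomorphism $[0,s_0]\times T_n\to Y_n$ of the form $(s,z)\mapsto(s,\iota_s(z))$. Over $s=0$, the two towers and their functions $h_\eps$ coincide, so $\iota_0$ is the identity. Each image $\iota_s(T_n)$ is closed because $F$ contains the coordinates.
\end{proof}

\section{Topology of the real analytification}\label{sec:analytic}

We return to an arbitrary valued field $K$. We call it \emph{separable} if it has a countable subset that is dense for the absolute value. Countable fields and their completions are separable. Note that every semialgebraic set is defined over a countable real closed subfield.

\begin{theorem}\label{th:analytic}
Let $S_1,\dots,S_q\subset K^n$ be semialgebraic sets with real form $\widehat S_1,\dots,\widehat S_q$.
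\begin{enumerate}
\item If $K$ is separable, then there is a homeomorphism $\R^n\to\A^n$ that sends each $\widehat S_i$ onto $S_i^{\an}$.
\item If $K$ is not separable and $S_i$ is infinite, then $S_i^{\an}$ embeds in no Euclidean space.
\item For any $K$ and any $F$ adapted to $S_1,\dots,S_q$, the map $\pi_F\colon S_i^{\an}\to\Trop_F(S_i)$ is proper with acyclic fibers. Hence the \v Cech cohomology of $S_i^{\an}$ is the cohomology of $\widehat S_i$.
\end{enumerate}
\end{theorem}

Acyclicity refers to \v Cech cohomology. The last assertion parallels the comparison between semialgebraic cohomology and the cohomology of the real spectrum, due to Carral and Coste~\cite{CC} and Delfs~\cite{Del}.

We use two results from general topology. \emph{Levin's theorem}~\cite{Lev} states that, for every closed partial order on a second countable locally compact Hausdorff space, there is a continuous real function $u$ such that $\xi<\eta$ implies $u(\xi)<u(\eta)$. The \emph{Vietoris--Begle theorem}~\cite[Section~6.9]{Spa} states that a closed continuous surjection between paracompact Hausdorff spaces with acyclic fibers induces an isomorphism in \v Cech cohomology.

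\begin{lemma}\label{le:order}
There is a closed partial order on $\A^{j}$ whose comparable pairs are the pairs lying in one fiber of $p\colon\A^j\to\A^{j-1}$, with the following properties. For every Thom family $E$ with respect to $x_j$, the map $\pi_E\colon p^{-1}(\xi_a)\to\Phi_E(a)$ is nondecreasing. Under this map, the preimage of a point or of a compact interval is compact, connected and acyclic, and the preimage of a point cell is a single point.
\end{lemma}

\begin{proof}
By~\eqref{eq:fiber}, the line $\Phi_E(a)$ depends only on $\xi_a$. So does its orientation, which is given by the table. If $E\subset E'$, then the projection $\Phi_{E'}(a)\to\Phi_E(a)$ is onto. It is nondecreasing, since any two points are realized in a common extension. The Thom families form a directed set and cover the polynomial ring. We therefore obtain a total order on $p^{-1}(\xi_a)$ by putting $\xi\le\eta$ if $\pi_E(\xi)\le\pi_E(\eta)$ for all $E$.

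To see that this relation is closed in $\A^j\times\A^j$, use variables $(x,y_1,y_2)$ on $\A^{j+1}$, and consider the closed set $\Omega=\{\zeta:\zeta(y_2-y_1)\ge0\}$. Restriction to $(x,y_1)$ and to $(x,y_2)$ gives a map $\rho\colon\A^{j+1}\to\A^j\times\A^j$. It is proper by Lemma~\ref{le:compact}, so $\rho(\Omega)$ is closed. By Proposition~\ref{pr:line}(2), every pair in $\rho(\Omega)$ satisfies $\xi\le\eta$. Conversely, let $\xi\le\eta$ lie over $\xi_a$. For each $E$, the points $\pi_E(\xi)$ and $\pi_E(\eta)$ are realized by elements $b_1\le b_2$ of a common extension. So every neighborhood of $(\xi,\eta)$ meets $\rho(\Omega)$. The relation is thus equal to $\rho(\Omega)$.

Let $D\subset\Phi_E(a)$ be a point or a compact interval. Its preimage $X$ in $p^{-1}(\xi_a)$ is compact. For $E'\supset E$, the set $\pi_{E'}(X)$ is the preimage of $D$ in $\Phi_{E'}(a)$, so it is again a point or a compact interval. By compactness, $X$ is the inverse limit of these sets. It is therefore connected, and it is acyclic by continuity of \v Cech cohomology. Finally, suppose that $D$ is the image of a point cell $\{b\}$. Then $\pi_{E'}(X)=\{\sv E'(a,b)\}$ for all $E'$, so $X$ is a point.
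\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:analytic}]
(1) We first check that $\A^j$ is second countable. If $\norm{c-d}\le\delta$, then $|\sv(c)-\sv(d)|\le2\delta$. Hence the polynomials with coefficients in a countable dense subset of $K$ separate the points of $\A^j$. It follows that each compact set $B_R$ is metrizable. The interiors of $B_1,B_2,\dots$ cover $\A^j$, so this space is second countable and metrizable.

Apply Levin's theorem to the order of Lemma~\ref{le:order}, and put $h(\xi)=u(\xi)+\xi(x_j)$. On each fiber, $\xi(x_j)$ is nondecreasing and unbounded in both directions. So $h$ is strictly increasing and satisfies the inequality in (C3). A fiber is connected by Lemma~\ref{le:order}, and $h$ is proper on it. Hence $h$ maps each fiber homeomorphically onto $\R$.

Let $F$ be adapted to the $S_i$. By Lemma~\ref{le:order}, the signs of $F_j$ follow the table along each fiber, and point cells are points. Together with Lemma~\ref{le:proper}, this shows that $\A^j$ is a cylinder over $\A^{j-1}$, with $h_\eps=h$ for all $\eps$. We conclude by comparing with the real tower, as in the proof of Theorem~\ref{th:faithful}.

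(2) Some coordinate $x_k$ takes on $S_i$ all the values in an interval of $K$. This interval is not separable. Otherwise $[0,1]$ would be separable, and so would $K$, by taking opposites and inverses. Hence there are $r>0$ and uncountably many elements $c$ of the interval at mutual distance at least $r$. By the ultrametric inequality, the open sets $\{\xi:|\xi(x_k-c)|<r\}$ are pairwise disjoint. Each of them meets $S_i^{\an}$, so this space is not second countable.

(3) We show by induction on $j$ that the proper map $\A^j\to T_j$ has acyclic fibers. Let $X$ be the fiber over $(\tau,w)\in T_j$, and let $X'\subset\A^{j-1}$ be the fiber over $\tau$. By~\eqref{eq:fiber} and~\eqref{eq:tower}, the map $X\to X'$ is onto. Its fibers are acyclic by Lemma~\ref{le:order}. Both spaces are compact, so $X$ is acyclic by the Vietoris--Begle theorem.

Since $S_i$ is defined by signs, $S_i^{\an}$ is the whole preimage of $\Trop_F(S_i)$. The restricted map is therefore closed with compact acyclic fibers. Its source is paracompact because its target is metrizable. The Vietoris--Begle theorem and Theorem~\ref{th:faithful} complete the proof.
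\end{proof}

\section{Concluding remarks}
We showed that the topological information lost by signed tropicalization can always be restored by finitely many polynomials. The construction is effective, but it performs quantifier elimination once for each variable, so the families it produces are very large. We do not know whether families of singly exponential size and degree exist. Our results are topological. They do not settle the complexity of testing a spectrahedron for emptiness, and they do not describe nongeneric tropical spectrahedra in their original coordinates, two questions discussed in~\cite{AGS}.

\end{document}
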